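\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\gap}{gap}
\renewcommand{\Pr}{\operatorname{Pr}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\GD}{\mathrm{GD}}

\title{The Chayes-Machta Dynamics on General Graphs\\ and a Variance Inequality for Percolation Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
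The Chayes-Machta dynamics is the standard cluster algorithm for the random-cluster model with a real cluster weight $q>1$. On the complete graph it has no critical slowdown when $q<2$. We ask how much of this behavior is independent of the graph. We prove that on \emph{every} $n$-vertex graph and for \emph{every} choice of edge probabilities, the second eigenvalue of the dynamics is $O((q-1)\log n)$. In particular, its relaxation time is at most $2$ when $q\le 1+c/\log n$. This includes the critical point of lattices in all dimensions, with arbitrary boundary conditions.

The proof has two parts. The first is a sharp reduction, valid for all $q>1$: the second eigenvalue is at most $(1-1/q)\Lambda$, where $\Lambda$ is the best constant in a variance inequality for sums over the clusters of \emph{independent} percolation. The second is the bound $\Lambda=O(\log n)$ for all graphs. We do not remove this logarithm; doing so would rule out critical slowdown on all graphs for a fixed interval of $q$. For trees with wired boundary we obtain a bounded relaxation time for every fixed $q\in(1,2)$. We also deduce a mixing time bound of $m^{1+O((q-1)\log n)}$, up to a logarithmic factor, for the Glauber dynamics on any graph with $m$ edges when $q\le 1+c/\log n$.
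\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph, possibly with loops and parallel edges. The \emph{random-cluster model} on $G$ has a parameter $p_e\in(0,1)$ for each edge and a cluster weight $q>0$. It gives a configuration $\omega\in\{0,1\}^E$ the probability
\begin{equation}\label{eq:rc}
\mu_{G,p,q}(\omega)=\frac1Z\, q^{c(\omega)}\prod_{e\in E}p_e^{\omega_e}(1-p_e)^{1-\omega_e}.
\end{equation}
An edge $e$ is \emph{open} if $\omega_e=1$, the connected components of the open subgraph are the \emph{clusters}, and $c(\omega)$ is their number. The case $q=1$ is independent bond percolation, and integers $q\ge2$ correspond to the ferromagnetic Ising and Potts models. A boundary condition identifies some vertices with each other, so a statement about all graphs covers all boundary conditions.

For $q>1$, a step of the \emph{Chayes-Machta (CM) dynamics}~\cite{CM} has two parts:
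\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item each cluster is independently declared \emph{active} with probability $1/q$, and \emph{inactive} otherwise;
\item each edge $e$ with two active endpoints is resampled independently, and is open with probability $p_e$.
\end{enumerate}
The chain is reversible with respect to~\eqref{eq:rc} and its eigenvalues are nonnegative. We write $\lambda_2(\CM)$ for the second largest one and $\gap(\CM)=1-\lambda_2(\CM)$. The \emph{relaxation time} $1/\gap(\CM)$ controls the autocorrelation time of every observable in equilibrium.

The main question about a cluster algorithm is whether it slows down at the phase transition. For $q>2$ the slowdown can be exponential~\cite{BS,GLP}. For $q=2$ the mixing time is polynomial on all graphs, by a theorem of Guo and Jerrum~\cite{GJ} that was recently sharpened by Feng, Guo and Zhang~\cite{FGZ}; both proofs use the even-subgraph representation of the Ising model. For $q\in(1,2)$, Blanca, Sinclair and Zhang~\cite{BSZ} showed that the critical CM dynamics on the complete graph mixes in $O(\log n\cdot\log\log n)$ steps. Their coupling relies on the fact that step (ii) produces an Erd\H{o}s-R\'enyi graph.

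Much less has been published for non-integer $q$ at criticality on other graphs. On the square lattice there is a quasi-polynomial bound~\cite{GL}. In dimensions $d\ge3$ the continuity of the transition for $q\in(1,2)$ has only just been established~\cite{WY}. Simulations in two and three dimensions indicate that the slowdown of the CM dynamics is weak or absent when $q$ is close to $1$~\cite{Deng}. Our main result is a bound that requires no information about the graph or its phase transition. Logarithms are natural throughout.

\begin{theorem}\label{thm:main}
Let $n\ge2$. For every graph with at most $n$ vertices, all edge probabilities and every $q>1$,
\[
\lambda_2(\CM)\le 200\Big(1-\frac1q\Big)\log n .
\]
In particular, the relaxation time of the CM dynamics is at most $2$ whenever $q\le 1+1/(400\log n)$.
\end{theorem}

A direct comparison with percolation gives such a conclusion only for $q-1=O(1/n)$. When $q-1$ has order $1/\log n$, the density $q^{c(\omega)}$ varies by a factor $e^{\Theta(n/\log n)}$ on a connected graph. Since the $p_e$ are arbitrary, they may be tuned to the critical point for the given $q$. To our knowledge, no previous result gives a bounded relaxation time in this range even for the critical three-dimensional torus.

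Theorem~\ref{thm:main} falls short of the natural goal in two ways. Its range of $q$ shrinks with $n$, and it bounds the relaxation time rather than the worst-case mixing time. The first limitation comes entirely from the logarithm in the following inequality, which is the main ingredient of the proof and concerns independent percolation alone. We regard a cluster as a subgraph, that is, a vertex set together with its open edges.

\begin{theorem}\label{thm:var}
Let $n\geq 2$ and consider independent percolation on any graph with at most $n$ vertices. For every real function $\varphi$ on connected subgraphs,
\[
\var\Big(\sum_{C}\varphi(C)\Big)\le 200\log n\cdot \E\Big[\sum_C\varphi(C)^2\Big],
\]
where the sums run over the clusters of the configuration.
\end{theorem}

If the clusters formed a Poisson process, the variance would equal $\E\sum_C\varphi(C)^2$. They do not, because neighboring clusters share closed edges and can be strongly positively correlated. Theorem~\ref{thm:var} says that these correlations cost at most a logarithm. For example, the number $N$ of clusters with any prescribed property satisfies $\var N\le 200\log n\cdot\E N$. Likewise, the number of vertices connected to a set $D$ has variance at most $200\log n\sum_{x}\E[\,|C_x|\,\1_{x\ncon D}]$, where $|C_x|$ is the number of vertices in the cluster of $x$.

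When the logarithm can be replaced by a constant, our method applies to fixed $q$. This is the case for trees. A \emph{wired forest} is a graph obtained from a finite forest by identifying an arbitrary nonempty set of its vertices, for instance the leaves, into a single vertex.

\begin{theorem}\label{thm:tree}
On a wired forest with $p_e\le p$ for all $e$, we have $\gap(\CM)\ge (1-p(q-1))/q^2$. In particular, for $q\in(1,2)$ the relaxation time is at most $q^2/(2-q)$, whatever the degrees and the edge probabilities.
\end{theorem}

See~\cite{BCSV} for the Swendsen-Wang dynamics on trees and~\cite{BGPZ} for the Glauber dynamics on wired trees.

Our last result is for the \emph{Glauber dynamics} (GD), which resamples one uniformly chosen edge from its conditional distribution at each step. Here we do obtain a bound on the worst-case mixing time. Let $p_*=\min_e\min\{p_e,1-p_e\}$.

\begin{theorem}\label{thm:GD}
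Let $G$ have $m\ge1$ edges and at most $n$ vertices, where $n\ge 2$. Suppose that $q>1$ and $\eta:=200(q-1)\log n\le 1/3$. Then $\gap(\GD)\ge(1-\eta)/m$ and
\[
\tau_{\rm mix}^{\GD}=O\big(m^{1+2\eta}\log\big(2m\log(2/p_*)\big)\big),
\]
with an absolute implied constant.
\end{theorem}

We end with a word on the techniques and their origins. We view a configuration as a set of clusters. A CM step then keeps a random subset of this set and resamples the rest at a smaller cluster weight. This makes it an instance of the \emph{field dynamics} of~\cite{CFYZ}. (The Swendsen-Wang dynamics is treated as a field dynamics on \emph{edges} in~\cite{CJMYZ}.) We analyze it with the trickle-down method, which is due to Oppenheim~\cite{Opp} and was adapted to localization schemes~\cite{CE} in~\cite{AKV} and to the field dynamics in~\cite{CCCYZ}. The benefit of working with clusters is that the trickle-down starts from $q=1$, where the edges are independent even when the model is critical. The proof of Theorem~\ref{thm:var} attaches a sum of centered edge variables to each cluster, as in the uniqueness proof of Aizenman, Kesten and Newman~\cite{AKN}. In our case the coefficients of this sum are random, and most of the work goes into handling that dependence.

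\section{Proof sketch and techniques}\label{sec:sketch}

We begin with a variational formula for the gap. Let $\omega\sim\mu_{G,p,q}$ and let $I$ be the family of clusters declared inactive in step (i). Step (ii) samples a new configuration from the conditional law of $\omega$ given $I$ (see Lemma~\ref{lem:thin}). The transition operator is therefore $F\mapsto\E[\E[F\mid I]\mid\omega]$, and
\begin{equation}\label{eq:gap}
\gap(\CM)=\min_F\frac{\E\var(F\mid I)}{\var F},
\end{equation}
where $F$ ranges over the nonconstant functions of $\omega$.

\subsection{Reduction to independent percolation}

In order to cover wired forests, we allow one vertex to be kept active. Fix $W\subseteq V$ with $|W|\le1$, and call a cluster \emph{free} if it does not meet $W$. Let $\gap_W$ be the right side of~\eqref{eq:gap} when only free clusters may be declared inactive. Thus $\gap_\emptyset=\gap(\CM)$.

For $W\subseteq S\subseteq V$, let $\mu_{S,s}$ be the random-cluster measure on the induced subgraph $G[S]$ with cluster weight $s$ and the original edge parameters. Define $\Lambda(s)$ to be the smallest number $\Lambda\ge1$ such that
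\begin{equation}\label{eq:Lambda}
\var_{\mu_{S,s}}\Big(\sum_{C\text{ free}}\varphi(C)\Big)\le\Lambda\,\E_{\mu_{S,s}}\Big[\sum_{C\text{ free}}\varphi(C)^2\Big]
\end{equation}
for all such $S$ and all $\varphi$.

\begin{theorem}\label{thm:trickle}
For every $q>1$ we have $\gap_W\ge 1-(1-1/q)\,\Lambda(1)$.
\end{theorem}

To prove this we reveal the inactive clusters gradually, which lowers the cluster weight of the remaining graph continuously from $q$ to $1$. Along the way $\Lambda$ satisfies $s\Lambda'\le\Lambda^2-\Lambda$, and the variance of any function is lost at rate at most $\Lambda(s)/s$. The details are in Section~\ref{sec:trickle}.

\begin{remark}\label{rem:sharp}
The reduction loses nothing. Take a class of weighted graphs that is closed under induced subgraphs, and let $K\ge1$ and $W=\emptyset$. Then $\lambda_2(\CM)\le K(1-1/q)$ holds for all graphs in the class and all $q>1$ \emph{if and only if} $\Lambda(1)\le K$ throughout the class. The ``only if'' direction is proved at the end of Section~\ref{sec:trickle}. We do not know whether some finite $K$ works for all graphs. If it does, the CM dynamics has bounded relaxation time on all graphs for every fixed $q<K/(K-1)$.
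\end{remark}

\subsection{From cluster sums to contacts between clusters}\label{sec:explore}

Now consider independent percolation, and put
\[
\xi_e=\omega_e-p_e,\qquad v_e=p_e(1-p_e).
\]
We reveal the edges one at a time, in \emph{rounds}, breaking all ties by a fixed rule. A round starts from a \emph{root} that lies in none of the clusters found so far, with $D=\{\text{root}\}$. While some unrevealed edge joins $D$ to a vertex outside $D$, we reveal one such edge, and we add its outer endpoint to $D$ if it is open. These are the \emph{boundary steps}. When no such edge is left, $D$ is the vertex set of the cluster of the root. We then reveal the remaining edges inside $D$ and end the round.

Fix a function $F$ of the configuration. Its Doob martingale along this exploration gives
\begin{equation}\label{eq:doob}
F-\E F=\sum_e b_e\xi_e,\qquad \var F=\E\sum_e v_eb_e^2,
\end{equation}
where $b_e$ is determined by the edges revealed before $e$. An edge \emph{touches} a cluster if at least one of its endpoints lies in it. Define
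\[
H(C)=\sum_{e\text{ touches }C}b_e\xi_e .
\]
We will see that, given that $C$ is a cluster, $H(C)$ has the same mean as $F-\E F$. So it is enough to bound $\E\sum_CH(C)^2$. When the squares are expanded, the only cross terms that survive come from two edges joining the same two clusters.

Write $e\parallel f$ if there are two distinct clusters such that each of $e$ and $f$ has an endpoint in both. Write $e\prec f$ if $e$ is revealed before $f$. Put $a_e=p_e|b_e|$ and
\[
\mathcal K(F)=\E\sum_{e\prec f}a_ea_f\1_{e\parallel f}.
\]

\begin{lemma}\label{lem:contact}
Suppose that $p_e\le p$ for all $e$, and that $\mathcal K(F)\le K\var F$ for all $F$. Then for all $\varphi$,
\[
\var\Big(\sum_C\varphi(C)\Big)\le(1+p+2K)\,\E\sum_C\varphi(C)^2 .
\]
\end{lemma}

Near criticality two clusters can be joined by polynomially many closed edges, so $\mathcal K(F)$ cannot be bounded configuration by configuration. We show instead that it is at most a constant times $\sqrt{\var F\cdot(\mathcal K(F)\log n+\var F)}$, which gives the following.

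\begin{lemma}\label{lem:K}
If $G$ has at most $n$ vertices, $n\ge2$, and $p_e\le1/2$ for all $e$, then $\mathcal K(F)\le(68\log n+8)\var F$ for all $F$.
\end{lemma}

Lemmas~\ref{lem:contact} and~\ref{lem:K} are proved in Section~\ref{sec:var}, using an estimate from Section~\ref{sec:cov}.

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Replace each edge $e$ by $k$ parallel edges of probability $p_e'\le1/2$, where $(1-p_e')^k=1-p_e$. Declare $e$ open if one of its copies is open. The vertex set is unchanged, and each original cluster is a function of the corresponding new cluster. We may therefore assume that $p_e\le1/2$ for all $e$. Lemmas~\ref{lem:contact} and~\ref{lem:K} then give the inequality with constant at most $136\log n+18\le200\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W=\emptyset$. Applying Theorem~\ref{thm:var} to each induced subgraph gives $\Lambda(1)\le200\log n$. Now use Theorem~\ref{thm:trickle}.
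\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $W$ consist of the wired vertex. Each $G[S]$ with $S\supseteq W$ is again a wired forest, and its free clusters are the clusters of the underlying forest that avoid the identified vertices. In a forest the relation $e\parallel f$ never holds for $e\ne f$, since it would produce a cycle. So Lemma~\ref{lem:contact} applies to the underlying forest with $K=0$, and $\Lambda(1)\le1+p$. By Theorem~\ref{thm:trickle},
\[
\gap_W\ge1-(1+p)(1-1/q)=\frac{1-p(q-1)}{q}.
\]
In the CM dynamics the cluster of $W$ is active with probability $1/q$, independently of the configuration and of the other activations. Restricting the numerator of~\eqref{eq:gap} to this event gives $\gap(\CM)\ge\gap_W/q$.
\end{proof}

\section{A percolation estimate}\label{sec:cov}

We need to compare the covariance of two connection events with the probability that one cluster is responsible for both failures. A comparison of this kind was conjectured by Gladkov and Zimin~\cite{GZ}. We use it only as a tool, and include a proof. By convention $0\log(1/0)=0$.

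\begin{lemma}\label{lem:cov}
Consider independent percolation on a finite graph. Let $D$ be a set of vertices, let $x,y\notin D$, and put $\tau=\Pr[x\con y,\ x\ncon D]$. Then
\[
\cov\big(\1_{x\ncon D},\1_{y\ncon D}\big)\le17\,\tau\log(1/\tau).
\]
\end{lemma}

\begin{proof}
Let $\mathcal H=\{x\ncon D\}$ and $\mathcal Z=\mathcal H\cap\{x\con y\}$, and let $\mathcal G$ be the set of vertices connected to $D$. Explore the cluster of $x$ by boundary steps, stopping when it reaches $D$ or when no boundary step is possible. At that point it is known whether $\mathcal H$ holds.

Step $t$ reveals an edge $e_t$ with outer endpoint $z_t$. We abbreviate $p_{e_t},v_{e_t},\xi_{e_t}$ to $p_t,v_t,\xi_t$. Let $\Pr_t$ be the conditional law just before step $t$, and let $\Pr_t^0$ and $\Pr_t^1$ be this law further conditioned on $e_t$ being closed or open. Put $\rho_t=\Pr_t[\mathcal H]$ and $\rho^i_t=\Pr_t^i[\mathcal H]$. Then $\rho_t^0>0$ and
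\[
w_t:=1-\rho_t^1/\rho_t^0\in[0,1].
\]
Summing over the steps of the exploration, define
\[
M=\sum_tw_t\xi_t,\qquad M'=\sum_tw_t\xi_t\1_{z_t\notin\mathcal G},\qquad Q=\sum_tv_tw_t^2 .
\]

\medskip\noindent\textbf{Step 1: the covariance is at most $\E[\1_{\mathcal Z}(2M'-M)]$.} Let
\begin{align*}
\alpha_t&=\Pr_t^0[\mathcal Z,\ z_t\in\mathcal G],\\
\beta_t&=\Pr_t^0[y\con z_t,\ z_t\ncon D\cup\{x\}],\\
\gamma_t&=\Pr_t^0[y\con z_t,\ z_t\ncon D\cup\{x\},\ x\ncon D].
\end{align*}
Opening $e_t$ joins the clusters of $x$ and $z_t$. It can newly connect $y$ to $D$ only if one of these clusters contains $y$ and avoids $D$, while the other meets $D$. It destroys $\mathcal Z$ exactly on the event defining $\alpha_t$, and creates $\mathcal Z$ exactly on the event defining $\gamma_t$. Hence
\begin{equation}\label{eq:piv}
\Pr_t^0[y\ncon D]-\Pr_t^1[y\ncon D]\le\alpha_t+\beta_t,\qquad \Pr_t^1[\mathcal Z]-\Pr_t^0[\mathcal Z]=\gamma_t-\alpha_t .
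\end{equation}
We also have $\gamma_t\ge\rho_t^0\beta_t$. Indeed, condition under $\Pr_t^0$ on the cluster of $z_t$, and suppose that it avoids $D\cup\{x\}$. The edges not touching it keep their product law, and deleting its vertices can only make $x\ncon D$ more likely.

The covariance is the expected sum of the products of the increments of the two Doob martingales. Since $\rho_t^0-\rho_t^1=\rho^0_tw_t$, we obtain
\begin{equation}\label{eq:cov1}
\cov\big(\1_{x\ncon D},\1_{y\ncon D}\big)\le\E\sum_tv_t\rho_t^0w_t(\alpha_t+\beta_t)\le\E\sum_tv_tw_t(\alpha_t+\gamma_t).
\end{equation}
By~\eqref{eq:piv}, $\E[\1_{\mathcal Z}M]=\E\sum_tv_tw_t(\gamma_t-\alpha_t)$. On $\mathcal Z\cap\{z_t\in\mathcal G\}$ the edge $e_t$ is closed, so $\xi_t=-p_t$, and this event has $\Pr_t$-probability $(1-p_t)\alpha_t$. Thus $\E[\1_{\mathcal Z}(M'-M)]=\E\sum_tv_tw_t\alpha_t$. The right side of~\eqref{eq:cov1} therefore equals $\E[\1_{\mathcal Z}(2M'-M)]$.

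\medskip\noindent\textbf{Step 2: exponential moments on $\mathcal H$.} Using $\rho_t^0\ge\rho_t$ and $1-\sqrt{1-w}\ge w/2$, we find
\[
\big(\E_t\sqrt{\rho_{t+1}}\big)^2=\rho_t-v_t\rho_t^0\big(1-\sqrt{1-w_t}\big)^2\le\rho_t\,e^{-v_tw_t^2/4}.
\]
So $\sqrt{\rho_t}\exp(\frac18\sum_{r<t}v_rw_r^2)$ is a supermartingale. At the end of the exploration $\rho_t=\1_{\mathcal H}$, and hence
\begin{equation}\label{eq:Q}
\E[\1_{\mathcal H}e^{Q/8}]\le1 .
\end{equation}

Let $\lambda=1/\sqrt8$. The inequality $e^u\le1+u+u^2$ for $|u|\le1$ gives $\E_t e^{\pm\lambda w_t\xi_t}\le e^{v_tw_t^2/8}$, so
\begin{equation}\label{eq:M}
\E[e^{-\lambda M-Q/8}]\le1 .
\end{equation}
For $M'$, condition on the set $\mathcal G$, with $x\notin\mathcal G$. The edges not touching $\mathcal G$ keep their product law. A step with $z_t\notin\mathcal G$ reveals one of these edges, and a step with $z_t\in\mathcal G$ contributes nothing to $M'$. The coefficient $w_t$ is still a function of the earlier steps. The same supermartingale argument therefore gives
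\begin{equation}\label{eq:Mp}
\E[\1_{\mathcal H}e^{\lambda M'-Q/8}]\le1 .
\end{equation}
By~\eqref{eq:Q}--\eqref{eq:Mp} and the Cauchy-Schwarz inequality, $\E[\1_{\mathcal H}e^{\lambda Y/2}]\le1$ for both $Y=M'$ and $Y=-M$.

\medskip\noindent\textbf{Step 3: conclusion.} If $\tau=0$, the lemma follows from Step 1. Otherwise, since $\mathcal Z\subseteq\mathcal H$, Jensen's inequality gives
\[
\E[Y\mid\mathcal Z]\le\frac2\lambda\log\E[e^{\lambda Y/2}\mid\mathcal Z]\le4\sqrt2\,\log(1/\tau)
\]
for both choices of $Y$. Hence $\E[\1_{\mathcal Z}(2M'-M)]\le12\sqrt2\,\tau\log(1/\tau)$, and $12\sqrt2<17$.
\end{proof}

\section{The variance inequality: proofs}\label{sec:var}

We use the exploration and the notation of Section~\ref{sec:explore}. Changing the state of an edge $f$ does not change the history of the exploration before $f$ is revealed. Consequently,
\begin{equation}\label{eq:indep}
b_f\quad\text{and}\quad\1_{e\prec f}\,b_e\xi_e\quad\text{do not depend on }\omega_f .
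\end{equation}

\subsection{Expanding the cluster sums: proof of Lemma~\ref{lem:contact}}

\begin{proof}[Proof of Lemma~\ref{lem:contact}]
Let $F=\sum_C\varphi(C)$. For a fixed connected subgraph $C$, let $\1_C$ be the indicator that $C$ is a cluster. It depends only on the edges touching $C$. If $e$ does not touch $C$, then $\1_Cb_e$ does not depend on $\omega_e$, so $\E[\1_Cb_e\xi_e]=0$. By~\eqref{eq:doob},
\[
\E[\1_C(F-\E F)]=\E[\1_CH(C)].
\]
Multiply by $\varphi(C)$, sum over $C$ and apply the Cauchy-Schwarz inequality:
\begin{equation}\label{eq:dual}
\var F=\E\sum_C\varphi(C)H(C)\le\Big(\E\sum_C\varphi(C)^2\Big)^{1/2}\Big(\E\sum_CH(C)^2\Big)^{1/2}.
\end{equation}

Let $N_{ef}$ be the number of clusters touched by both $e$ and $f$. Then
\[
\sum_CH(C)^2=\sum_eb_e^2\xi_e^2N_{ee}+2\sum_{e\prec f}b_e\xi_eb_f\xi_fN_{ef}.
\]
For the diagonal terms, $N_{ee}\le2-\omega_e$ and $\E[\xi_e^2(2-\omega_e)]=(1+p_e)v_e$. By~\eqref{eq:indep} and~\eqref{eq:doob}, their total expectation is at most $(1+p)\var F$.

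Now fix $e\ne f$ and consider how $N_{ef}$ changes when $f$ is switched from closed to open. Nothing changes unless $f$ merges two distinct clusters $A$ and $B$. In that case the change is
\[
\1_{e\text{ touches }A\cup B}-\1_{e\text{ touches }A}-\1_{e\text{ touches }B}.
\]
So $N_{ef}$ drops by one if $e\parallel f$ held before the switch, and is unchanged otherwise. Let $Y=\1_{e\prec f}b_e\xi_eb_f$, which does not depend on $\omega_f$ by~\eqref{eq:indep}. On the event $e\parallel f$ both edges are closed. Therefore
\[
\E[Y\xi_fN_{ef}]=-v_f\E[Y\1_{e\parallel f}\mid\omega_f=0]=-p_f\E[Y\1_{e\parallel f}]=p_ep_f\E[b_eb_f\1_{e\prec f}\1_{e\parallel f}].
\]
Summing over $e$ and $f$ gives
\[
\E\sum_CH(C)^2\le(1+p)\var F+2\mathcal K(F)\le(1+p+2K)\var F .
\]
The lemma follows from~\eqref{eq:dual}.
\end{proof}

\subsection{Bounding the contact term: proof of Lemma~\ref{lem:K}}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
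Write $\sigma^2=\var F$ and $\mathcal K=\mathcal K(F)$. We index quantities by the step at which the edge is revealed, and we write $\Pr_t,\E_t,\cov_t$ for conditioning on the history before step $t$. Unless stated otherwise, all sums over steps in this proof run over boundary steps only. Let $z_t$ be the outer endpoint of the edge $e_t$ revealed at step $t$, and let $o_t$ be the root of the current round. Write $r\sim t$ if steps $r$ and $t$ belong to the same round. Since $p_e\le1/2$, equation~\eqref{eq:doob} gives
\begin{equation}\label{eq:budget}
\E\sum_tp_tb_t^2\le2\sigma^2,\qquad\E\sum_ta_t^2\le\sigma^2 .
\end{equation}

For a boundary step $t$ and a vertex $x$, define
\[
\tau_t(x)=\Pr_t[x\con z_t,\ z_t\ncon o_t],\qquad u_t=\sum_{r<t,\ r\sim t}a_r\,\tau_t(z_r).
\]
All edges between two distinct clusters are revealed at boundary steps in the round of whichever cluster is found first. Hence $e_r\parallel e_t$ holds exactly when $r$ and $t$ are boundary steps of the same round, $z_r\con z_t$ and $z_t\ncon o_t$. Conditioning on the history before the later step, and then using~\eqref{eq:budget}, we get
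\begin{equation}\label{eq:KR}
\mathcal K=\E\sum_tp_t|b_t|u_t\le\sqrt{2\sigma^2R},\qquad\text{where }R:=\E\sum_tp_tu_t^2 .
\end{equation}

Next we bound $R$ by a sum of covariances. Fix a boundary step $s$, let $o=o_s$, and let $X_x=\1_{x\ncon o}$. At any step $t\ge s$, boundary or not, the Doob martingale of $X_x$ has increment $-\xi_tJ_t(x)$ for some $J_t(x)\ge0$ determined by the past, because $X_x$ is decreasing. If $t$ is a boundary step with $t\sim s$, then opening $e_t$ changes $X_x$ exactly when $x\con z_t$ and $z_t\ncon o$ with $e_t$ closed. So for these steps $J_t(x)=\tau_t(x)/(1-p_t)$. Dropping all other steps,
\begin{equation}\label{eq:covlow}
\cov_s(X_x,X_y)\ge\E_s\sum_{t>s,\ t\sim s}p_t\,\tau_t(x)\tau_t(y).
\end{equation}
Expand the square $u_t^2$ in $R$. For a pair $r\le s$, the quantities $a_r,a_s,z_r,z_s$ are known before step $s$. Thus~\eqref{eq:covlow} yields
\[
R\le\E\sum_sa_s^2\var_s(X_{z_s})+2\E\sum_{r<s,\ r\sim s}a_ra_s\cov_s(X_{z_r},X_{z_s}).
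\]

Under $\Pr_s$ the unrevealed edges form an independent percolation, and a vertex is connected to $o$ exactly when these edges connect it to the current set $D$. If $z_r\in D$, then both $\cov_s(X_{z_r},X_{z_s})$ and $\tau_s(z_r)$ vanish. Otherwise Lemma~\ref{lem:cov} applies with $\tau=\tau_s(z_r)$. We combine it with the inequality $\tau\log(1/\tau)\le\tau\log n+1/(en)$ and the identity $\mathcal K=\E\sum_{r<s,\,r\sim s}a_ra_s\tau_s(z_r)$. This gives
\begin{equation}\label{eq:R}
R\le\frac{\sigma^2}4+34\,\mathcal K\log n+\frac{17}{en}\E\Big(\sum_ta_t\Big)^2 .
\end{equation}

For the last term, write $a_t=|b_t|\omega_{e_t}-|b_t|\xi_t$. At most $n-1$ boundary steps reveal an open edge, since each such step discovers a new vertex. By the Cauchy-Schwarz inequality and~\eqref{eq:budget},
\[
\E\Big(\sum_t|b_t|\omega_{e_t}\Big)^2\le(n-1)\E\sum_tp_tb_t^2\le2(n-1)\sigma^2 .
\]
The sum $\sum_t|b_t|\xi_t$ is a martingale with second moment at most $\sigma^2$. Hence $\E(\sum_ta_t)^2\le4n\sigma^2$, and~\eqref{eq:R} becomes $R\le34\,\mathcal K\log n+26\sigma^2$. Substituting into~\eqref{eq:KR},
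\[
\mathcal K^2\le68\,\sigma^2\mathcal K\log n+52\sigma^4 .
\]
Since $\mathcal K$ is finite, it follows that $\mathcal K\le(68\log n+\sqrt{52})\sigma^2$.
\end{proof}

\section{The reduction to percolation: proofs}\label{sec:trickle}

Throughout this section $G$, the $p_e$, $W$ and $q$ are fixed. Terms $O(\eps^2)$ may depend on these data and on the function under consideration, but they are uniform in $s\in[1,q]$. They disappear when we take derivatives.

For a function $F$ of a configuration with law $\mu_{S,s}$, put
\[
B(F)=\sum_{C\text{ free}}\Pr[C\text{ is a cluster}]\,\big(\E[F\mid C\text{ is a cluster}]-\E F\big)^2,
\]
where the sum is over all connected subgraphs of $G[S]$ that avoid $W$.

\begin{lemma}\label{lem:thin}
Let $\omega\sim\mu_{S,s}$, and let $I$ contain each free cluster of $\omega$ independently with probability $\eps\in(0,1)$. Let $V(I)$ be the set of vertices covered by $I$.
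\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item Given $I$, the configuration on $S\setminus V(I)$ has law $\mu_{S\setminus V(I),\,s(1-\eps)}$.
\item $\var\E[F\mid I]=\eps B(F)+O(\eps^2)$ as $\eps\to0$.
\item $B(F)\le\Lambda(s)\var F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The family $I$ fixes the states of all edges touching $V(I)$. A configuration $\omega'$ on the remaining graph has $c(\omega')-|W|$ free clusters, none of which was selected. So its conditional probability is proportional to its product of edge weights times $s^{c(\omega')}(1-\eps)^{c(\omega')}$.

(ii) Assume $\E F=0$, so that $\var\E[F\mid I]=\sum_{\mathcal I}\E[F\1_{I=\mathcal I}]^2/\Pr[I=\mathcal I]$. The empty family has $\E[F\1_{I=\emptyset}]=O(\eps)$ and probability $1-O(\eps)$, so it contributes $O(\eps^2)$. Families of two or more clusters have total probability $O(\eps^2)$. The family $\{C\}$ contributes $\eps\E[F\1_C]^2/\E[\1_C]+O(\eps^2)$. Here we use that $\E[\1_C]$ is bounded away from zero for $s\in[1,q]$, because every $p_e$ lies in $(0,1)$.

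(iii) Let $\varphi(C)=\E[F\mid C\text{ is a cluster}]-\E F$, and let $\Phi$ be the sum of $\varphi$ over the free clusters. Both $\cov(F,\Phi)$ and $\E\sum_{C\text{ free}}\varphi(C)^2$ equal $B(F)$. By~\eqref{eq:Lambda},
\[
B(F)^2\le\var F\cdot\var\Phi\le\var F\cdot\Lambda(s)B(F).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:riccati}
The function $s\mapsto(1-1/\Lambda(s))/s$ is nonincreasing on $[1,q]$.
\end{lemma}

\begin{proof}
For each $S$, the best constant in~\eqref{eq:Lambda} is the largest eigenvalue of the symmetric matrix with entries $\cov(\1_C,\1_{C'})/\sqrt{\E\1_C\,\E\1_{C'}}$. These entries are smooth in $s$. So $\Lambda$ is Lipschitz, and it suffices to prove that
\begin{equation}\label{eq:ode}
s\Lambda'(s)\le\Lambda(s)^2-\Lambda(s)
\end{equation}
at each $s\in(1,q)$ where $\Lambda$ is differentiable.

If $\Lambda(s)=1$, then $s$ is a minimum of $\Lambda$ and both sides vanish. Otherwise choose $S$ and $\varphi$ that attain equality in~\eqref{eq:Lambda}, normalized so that $\E\sum_{C\text{ free}}\varphi(C)^2=1$. Let $\Phi=\sum_{C\text{ free}}\varphi(C)$ and take $I$ as in Lemma~\ref{lem:thin}, with $\eps$ small. Given $I$, the function $\Phi$ is a constant plus a sum over the free clusters of the remaining graph. By part (i),
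\[
\E\var(\Phi\mid I)\le\Lambda(s-s\eps)\,\E\sum_{C\text{ free},\,C\notin I}\varphi(C)^2=(1-\eps)\Lambda(s-s\eps).
\]
By parts (ii) and (iii), $\var\E[\Phi\mid I]\le\eps\Lambda(s)^2+O(\eps^2)$. The two left sides add up to $\var\Phi=\Lambda(s)$, so
\[
\Lambda(s)\le(1-\eps)\Lambda(s-s\eps)+\eps\Lambda(s)^2+O(\eps^2).
\]
Letting $\eps\to0$ gives~\eqref{eq:ode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trickle}]
Let $\theta=1-1/\Lambda(1)$. The claimed lower bound equals $(1-\theta q)/(q(1-\theta))$, so we may assume that $\theta q<1$. By Lemma~\ref{lem:riccati},
\[
\Lambda(s)\le\frac1{1-\theta s}\qquad(1\le s\le q).
\]

Let $\omega\sim\mu_{G,p,q}$ and give its free clusters independent uniform labels in $[0,1]$. Let $I_s$ be the family of free clusters with label greater than $s/q$. Fix a nonconstant $F$ and put $\Psi(s)=\E\var(F\mid I_s)$. This function is continuous on $[1,q]$ and smooth on $[1,q)$. Moreover $\Psi(q)=\var F$, and $\Psi(1)$ is the numerator in the definition of $\gap_W$.

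Given $I_s$, the remaining configuration has law $\mu_{V\setminus V(I_s),s}$, and $I_{s-s\eps}$ is obtained by adding each of its free clusters with probability $\eps$. By Lemma~\ref{lem:thin}(i), the law of $\omega$ given both $I_s$ and $I_{s-s\eps}$ depends only on $I_{s-s\eps}$. Parts (ii) and (iii), applied conditionally on $I_s$, now give
\[
\Psi(s)-\Psi(s-s\eps)=\E\var\big(\E[F\mid I_{s-s\eps}]\ \big|\ I_s\big)\le\eps\Lambda(s)\Psi(s)+O(\eps^2).
\]
Thus $s\Psi'(s)\le\Lambda(s)\Psi(s)$, and integrating yields
\[
\frac{\Psi(1)}{\var F}\ge\exp\Big(-\int_1^q\frac{ds}{s(1-\theta s)}\Big)=\frac{1-\theta q}{q(1-\theta)}=1-\Big(1-\frac1q\Big)\Lambda(1).\qedhere
\]
\end{proof}

It remains to prove the converse stated in Remark~\ref{rem:sharp}. Suppose that $\lambda_2(\CM)\le K(1-1/q)$ on a given graph for all $q>1$. By~\eqref{eq:gap}, $\var\E[F\mid I]\le K\eps\var F$, where $\eps=1-1/q$. Divide by $\eps$, let $q\to1$ and use Lemma~\ref{lem:thin}(ii). This shows that $B(F)\le K\var F$ for independent percolation. For $\Phi=\sum_C\varphi(C)$, the Cauchy-Schwarz inequality gives
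\[
\var\Phi=\sum_C\varphi(C)\cov(\1_C,\Phi)\le\Big(B(\Phi)\,\E\sum_C\varphi(C)^2\Big)^{1/2},
\]
where the first sum is over all connected subgraphs. Hence $\var\Phi\le K\,\E\sum_C\varphi(C)^2$. Applying this to every induced subgraph gives $\Lambda(1)\le K$.

\section{Mixing time of the Glauber dynamics via comparison}\label{sec:GD}

We first compare the two spectral gaps. The following lemma removes a factor $\log m$ from the comparison in~\cite{BS}. We write $\omega_{-e}$ for the states of the edges other than $e$.

\begin{lemma}\label{lem:compare}
For every graph with $m\ge 1$ edges, every $q>1$ and every $F$,
\[
\gap(\CM)\var F\le\sum_e\E\var(F\mid\omega_{-e}).
\]
Equivalently, $\gap(\GD)\ge\gap(\CM)/m$.
\end{lemma}

\begin{proof}
Given the inactive family $I$, the edges are independent. The Efron-Stein inequality gives
\[
\E\var(F\mid I)\le\sum_e\E\var(F\mid I,\omega_{-e})\le\sum_e\E\var(F\mid\omega_{-e}).
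\]
Now use~\eqref{eq:gap}.
\end{proof}

Theorem~\ref{thm:main} holds for all edge parameters and all graphs, so it is preserved when edges are tilted or conditioned on. This lets us pass from variance to entropy by the entropic independence argument of Anari, Jain, Koehler, Pham and Vuong~\cite{AJKPV}, which we reproduce in the form we need. For $F\ge0$, let $\ent F=\E[F\log F]-\E F\log\E F$.

\begin{proof}[Proof of Theorem~\ref{thm:GD}]
The bound on the gap follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:compare}. Put $\kappa=1/(1-\eta)$, so that $\kappa\le\min\{3/2,1+2\eta\}$. Applying Lemma~\ref{lem:compare} to a sum of single-edge functions gives
\begin{equation}\label{eq:SI}
\var\Big(\sum_eh_e(\omega_e)\Big)\le\kappa\sum_e\E[h_e(\omega_e)^2].
\end{equation}
This holds for every random-cluster measure with cluster weight $q$ on at most $n$ vertices.

Let $\mu$ be any such measure. For positive numbers $z_e(0),z_e(1)$, define
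\[
g(z)=\log\E_\mu\prod_ez_e(\omega_e)^{1/\kappa}.
\]
Reweighting $\mu$ by this product only changes the edge parameters; call the resulting measure $\mu_z$. Along the line $z_e(i)(1+th_e(i))$, the second derivative of $g$ at $t=0$ is
\[
\kappa^{-2}\var_{\mu_z}\Big(\sum_eh_e(\omega_e)\Big)-\kappa^{-1}\sum_e\E_{\mu_z}[h_e(\omega_e)^2],
\]
which is nonpositive by~\eqref{eq:SI}. So $g$ is concave, and comparing it with its tangent at $z\equiv1$ gives
\[
g(z)\le\kappa^{-1}\sum_e\big(\E_\mu z_e(\omega_e)-1\big).
\]
Let $F>0$ with $\E F=1$, and take $z_e(\omega_e)=\E[F\mid\omega_e]$. Then $g(z)\le0$. The variational inequality $\E[FY]\le\ent F+\log\E e^Y$, with $Y=\kappa^{-1}\sum_e\log z_e(\omega_e)$, gives
\begin{equation}\label{eq:EI}
\sum_e\ent\E[F\mid\omega_e]\le\kappa\ent F .
\end{equation}
By homogeneity and continuity, this holds for all $F\ge0$.

Let $\mathcal E_k$ be the average of $\E\ent(F\mid\omega_{E\setminus A})$ over all sets $A$ of $k$ edges, so that $\mathcal E_m=\ent F$. Given $\omega_{E\setminus A}$, the edges of $A$ follow a random-cluster measure on a minor of $G$, to which~\eqref{eq:EI} applies. Revealing one more uniformly chosen edge and using the chain rule for entropy, we get $\mathcal E_k-\mathcal E_{k-1}\le(\kappa/k)\mathcal E_k$. Since $\kappa\le3/2$,
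\[
\mathcal E_1\ge\prod_{k=2}^m\Big(1-\frac\kappa k\Big)\ent F\ge c_0m^{-\kappa}\ent F
\]
for an absolute constant $c_0>0$.

Let $P$ be the transition operator of the Glauber dynamics. By convexity of entropy,
\[
\ent(PF)\le\frac1m\sum_e\ent\E[F\mid\omega_{-e}]=\ent F-\mathcal E_1\le(1-c_0m^{-\kappa})\ent F .
\]
Every configuration has probability at least $(p_*/q)^m$, and $q\le2$. So the relative entropy of any starting state is at most $m\log(2/p_*)$. By Pinsker's inequality, the total variation distance to stationarity is at most $1/4$ after $O(m^\kappa\log(2m\log(2/p_*)))$ steps.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AKN} M.~Aizenman, H.~Kesten and C.~M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Communications in Mathematical Physics} 111, 1987.

\bibitem{AJKPV} N.~Anari, V.~Jain, F.~Koehler, H.~T. Pham and T.-D. Vuong. Entropic independence: optimal mixing of down-up random walks. \emph{STOC}, 2022.

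\bibitem{AKV} N.~Anari, F.~Koehler and T.-D. Vuong. Trickle-down in localization schemes and applications. \emph{STOC}, 2024.

\bibitem{BCSV} A.~Blanca, Z.~Chen, D.~\v{S}tefankovi\v{c} and E.~Vigoda. The Swendsen-Wang dynamics on trees. \emph{Random Structures \& Algorithms}, 2023.

\bibitem{BGPZ} A.~Blanca, R.~Gheissari, H.~Park and X.~Zhang. Uniqueness and mixing in the low-temperature random-cluster model on trees and random graphs. arXiv:2604.20693, 2026.

\bibitem{BS} A.~Blanca and A.~Sinclair. Dynamics for the mean-field random-cluster model. \emph{RANDOM}, 2015.

\bibitem{BSZ} A.~Blanca, A.~Sinclair and X.~Zhang. The critical mean-field Chayes-Machta dynamics. \emph{Combinatorics, Probability and Computing}, 2022.

\bibitem{CM} L.~Chayes and J.~Machta. Graphical representations and cluster algorithms II. \emph{Physica A} 254, 1998.

\bibitem{CCCYZ} X.~Chen, Z.~Chen, Z.~Chen, Y.~Yin and X.~Zhang. Rapid mixing on random regular graphs beyond uniqueness. \emph{FOCS}, 2025.

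\bibitem{CFYZ} X.~Chen, W.~Feng, Y.~Yin and X.~Zhang. Rapid mixing of Glauber dynamics via spectral independence for all degrees. \emph{FOCS}, 2021.

\bibitem{CJMYZ} X.~Chen, Z.~Ju, T.~Miao, Y.~Yin and X.~Zhang. Edge-tilting field dynamics: rapid mixing at the uniqueness threshold and optimal mixing for Swendsen-Wang dynamics. arXiv:2604.10525, 2026.

\bibitem{CE} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022.

\bibitem{Deng} Y.~Deng, T.~M. Garoni, J.~Machta, G.~Ossola, M.~Polin and A.~D. Sokal. Critical behavior of the Chayes-Machta-Swendsen-Wang dynamics. \emph{Physical Review Letters} 99, 055701, 2007.

\bibitem{FGZ} W.~Feng, H.~Guo and Y.~Zhang. An $\widetilde O(n^2)$-time sampler for zero-field ferromagnetic Ising models. arXiv:2609.26197, 2026.

\bibitem{GL} R.~Gheissari and E.~Lubetzky. Quasi-polynomial mixing of critical two-dimensional random cluster models. \emph{Random Structures \& Algorithms}, 2020.

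\bibitem{GLP} R.~Gheissari, E.~Lubetzky and Y.~Peres. Exponentially slow mixing in the mean-field Swendsen-Wang dynamics. \emph{SODA}, 2018.

\bibitem{GZ} N.~Gladkov and A.~Zimin. Bond percolation does not simulate site percolation. Preprint, 2024.

\bibitem{GJ} H.~Guo and M.~Jerrum. Random cluster dynamics for the Ising model is rapidly mixing. \emph{Annals of Applied Probability} 28, 2018.

\bibitem{Opp} I.~Oppenheim. Local spectral expansion approach to high dimensional expanders part I: descent of spectral gaps. \emph{Discrete \& Computational Geometry} 59, 2018.

\bibitem{WY} W.~Wu and S.~Yang. Continuity of the phase transition for the random-cluster model with $1<q<2$. arXiv:2612.37386, 2026.

\end{thebibliography}

\end{document}
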